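\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{cite}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\tf}{\tilde{\varphi}}
\newcommand{\cyc}{\sum_{\mathrm{cyc}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Pf}{Pf}

\title{\Large\textbf{Recursion operators and multi-Hamiltonian representations of Pfaffian evolutionary systems in $2+1$ and higher dimensions}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
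\maketitle

\begin{abstract}
We consider nondegenerate Monge--Amp\`ere equations of Pfaffian type in any number of independent variables. This class contains all integrable symplectic Monge--Amp\`ere equations in $2+1$ and $3+1$ dimensions, as well as the TED equations. For the two-component form of each such equation we construct a recursion operator $R$ and prove that $f(R)J_0$ is Hamiltonian for every rational function $f$, where $J_0$ is the Hamiltonian operator given by the Lagrangian. The Jacobi identities and compatibility of these nonlocal operators are proved in full. We obtain one-parameter families of Hamiltonian representations with local densities, and hence multi-Hamiltonian systems in arbitrarily high dimensions. For the 14-parameter family of Lagrangian $(2+1)$-dimensional equations we show that a nondegenerate member has a second Hamiltonian operator, rational in total derivatives, if and only if its quartic invariant vanishes. The three cubic bi-Hamiltonian systems of Sheftel and Yaz{\i}c{\i} are special cases.
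\end{abstract}

\section{Introduction}

The subject of this paper is the Hamiltonian theory of the equations
\begin{equation}
 F(U)\equiv\Box\,u_{tt}+F_0=0,\qquad \Box\ne0 .
\label{F}
\end{equation}
Here $u$ depends on $n\ge3$ variables $x^0=t$, $x^i=z_i$, and $U=(u_{\mu\nu})$ is its Hessian matrix. The function $F$ is a linear combination, with constant coefficients, of the minors of $U$ of orders $0,\dots,n$, while $\Box$ and $F_0$ do not contain $u_{tt}$. These are the symplectic Monge--Amp\`ere equations. They govern affine spheres, special Lagrangian submanifolds and, in the case of the heavenly equations, self-dual gravity. We always assume that \eqref{F} is \textit{nondegenerate}, which means that the symbol of its linearization has rank at least three at a generic point of the equation.

In $2+1$ dimensions, \eqref{F} is a 14-parameter family. Ferapontov, Hadjikos and Khusnutdinova \cite{fhk} showed that its members integrable by hydrodynamic reductions are the linearizable ones, and that they form a quartic hypersurface in the parameter space. Sheftel and Yaz{\i}c{\i} \cite{source} found a Hamiltonian operator $J_0$ for the two-component form of the whole family. They obtained second Hamiltonian operators for three cubic three-parameter subfamilies \cite{source} and, earlier, for two seven-parameter subfamilies with constant $\Box$ \cite{sy3}.

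In $3+1$ dimensions, Dunajski and Mason \cite{dm} constructed a sequence of symplectic forms for the two equations of Pleba\'nski. Bi- and tri-Hamiltonian two-component forms are known for particular heavenly equations \cite{nns,tri,smy} and for five multi-parameter families \cite{sy4}. In higher dimensions there are Lax pairs \cite{bog,ks,bk} and recursion operators \cite{ms}, but we know of no general bi-Hamiltonian result for \eqref{F}. The status of the Jacobi identity is also unsatisfactory. Its verification is omitted in \cite{source}, and the checks in \cite{tri,smy} rest on the conjecture that Olver's criterion applies to nonlocal operators, as explained in \cite{sy5}.

We treat these questions together for a class of equations which we call Pfaffian. The results are as follows.
\begin{enumerate}
\item Every Pfaffian equation, in any dimension, has an infinite-dimensional space of mutually compatible Hamiltonian operators. In suitable linear coordinates it has a one-parameter family of Hamiltonian representations with local densities (Theorems \ref{th-R}--\ref{th-H}).
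\item No special choice of coordinates is needed for the integrable equations \eqref{F} in $2+1$ dimensions or for the non-linearizable integrable ones in $3+1$ dimensions.
\item In $2+1$ dimensions the result is sharp. On the quartic hypersurface the new operators are read off from one explicit quadratic form, and off it $J_0$ is unique up to a factor (Theorems \ref{th-expl} and \ref{th-iff}).
\end{enumerate}

The shape of our operators, and the use of a skew-factorized symmetry condition, come from \cite{source,sy3}, which build on the method of Sergyeyev \cite{serg}. The new step is to encode the equation by a pure spinor. The skew factorization and the Jacobi identity then reduce to two facts of linear algebra, and compatibility follows from the Lefschetz action of $SL_2$ on exterior forms. We work over $\C$ and treat inverses of differential operators algebraically. All formulas are real when the data are real.

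Section \ref{sec-pf} introduces Pfaffian equations and their two-component form, and Section \ref{sec-ham} gives the first Hamiltonian structure. In Section \ref{sec-int} we relate Pfaffian equations to the known classifications. Section \ref{sec-sym} contains the factorization of the symmetry condition and the Lax pair. Section \ref{sec-not} sets up the calculus of nonlocal operators. The main theorems are collected in Section \ref{sec-sum} and proved in Sections \ref{sec-pr} and \ref{sec-pr3}.

\section{Pfaffian evolutionary equations in $n$ dimensions}
\label{sec-pf}

Let $V=\C^{2n}$ have coordinates $(x^\mu,p_\mu)$ and symplectic form $\Omega=\sum dp_\mu\wedge dx^\mu$. A function $u$ defines the Lagrangian graph $L=\{p_\mu=u_\mu\}$. We write $dz=dz_1\wedge\dots\wedge dz_{n-1}$ and $dx=dt\wedge dz$. For $\ba\in V$ we put $\ba^\flat=\iota_\ba\Omega$. For $\xi=\sum\xi_\mu dx^\mu$ we put $\xi^\sharp=\sum\xi_\mu\partial_{p_\mu}$, so that $(\xi^\sharp)^\flat=\xi$.

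We use two classical facts. The first is the Lefschetz decomposition \cite{klr}. The operators
\[
 \mathsf e=\Omega\wedge{},\qquad \mathsf f=\sum_\mu\iota_{\partial_{x^\mu}}\iota_{\partial_{p_\mu}}
\]
generate an action of $SL_2(\C)$ on constant forms. A form is primitive if $\mathsf f$ annihilates it, and a primitive form of degree $n-s$ generates an irreducible module of dimension $s+1$. An $n$-form is primitive if and only if $\mathsf e$ annihilates it. Each $F$ in \eqref{F} is given by a unique primitive $n$-form $\omega$:
\[
 \omega|_L=F\,dx,\qquad \Omega\wedge\omega=0 .
\]

The second fact concerns the Clifford operators
\[
 c(\ba,\bb)=\iota_\ba-\bb^\flat\wedge{},\qquad (\ba,\bb)\in V\oplus V .
\]
Their anticommutator is the nondegenerate scalar product $\Omega(\ba,\bb')+\Omega(\ba',\bb)$. A nonzero, possibly inhomogeneous, form $S$ is \textit{pure} if its annihilator $G=\{w:c(w)S=0\}$ has dimension $2n$. The pure forms are exactly \cite{chev,gual}
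\begin{equation}
 S=\eta\wedge e^{\beta},\qquad \eta=\eta_1\wedge\dots\wedge\eta_k\ne0,
\label{S}
\end{equation}
with 1-forms $\eta_j$ and a 2-form $\beta$. For $k=0$, $\eta$ is a constant. We denote by $S_j$ the component of $S$ of degree $j$.

\medskip\noindent\textbf{Definition.}
Equation \eqref{F} is \textit{Pfaffian} if $F\,dx=S_n|_L$ for a constant pure form $S$, that is,
\begin{equation}
 F\,dx=\frac1{m!}\,\eta_1\wedge\dots\wedge\eta_k\wedge\beta^m\big|_L,\qquad k+2m=n .
\label{Pf}
\end{equation}

This class is invariant under $Sp(2n,\C)$. For $k=0$, $F$ is a constant multiple of the Pfaffian of $\beta|_L$. The Lefschetz decomposition defines primitive $(n-2)$-forms $\gamma,\kappa,\tau$ by
\begin{equation}
\begin{aligned}
 S_{n-2}&=\gamma+\Omega\wedge(\cdots),\\
 S_n&=\omega+\Omega\wedge\kappa+\Omega^2\wedge(\cdots),\\
 S_{n+2}&=\tfrac12\,\Omega^2\wedge\tau+\Omega^3\wedge(\cdots).
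\end{aligned}
\label{triple}
\end{equation}
We put $\sigma_\lambda=\tau-2\lambda\kappa+\lambda^2\gamma$ and $\star=\exp(\mathsf e)\exp(-\mathsf f)\exp(\mathsf e)$.

\begin{Theorem}\label{th-sl2}
The group $SL_2(\C)$ preserves purity and does not change $\omega$. Its generators act on $(\gamma,\kappa,\tau)$ as follows:
\begin{equation}
 e^{-\lambda\Omega}\wedge S\ \text{ has }\ (\gamma,\ \kappa-\lambda\gamma,\ \sigma_\lambda),\qquad
 \star S\ \text{ has }\ (\tau,\,-\kappa,\,\gamma).
\label{act}
\end{equation}
\end{Theorem}

{\bf Proof:}
We have $[\mathsf e,\iota_\ba]=-\ba^\flat\wedge{}$, $[\mathsf f,\ba^\flat\wedge{}]=-\iota_\ba$ and $[\mathsf e,\ba^\flat\wedge{}]=[\mathsf f,\iota_\ba]=0$. Hence conjugation by $SL_2(\C)$ preserves the space of Clifford operators, and so the group preserves purity. In particular,
\begin{equation}
 \star\,c(\ba,\bb)=c(-\bb,\ba)\star .
\label{star}
\end{equation}
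The form $\omega$ is the invariant part of $S$. The sum $\gamma+\Omega\wedge\kappa+\frac12\Omega^2\wedge\tau$ is the part lying in three-dimensional modules. For a primitive $(n-2)$-form $\alpha$, the element $\star$ interchanges $\alpha$ and $\frac12\Omega^2\wedge\alpha$ and changes the sign of $\Omega\wedge\alpha$. This gives the second formula in \eqref{act}. The first follows by multiplying \eqref{triple} by $e^{-\lambda\Omega}$.
\hfill$\blacksquare$

\subsection{Two-component form}

With $v=u_t$, equation \eqref{F} becomes
\begin{equation}
 u_t=v,\qquad v_t=-F_0/\Box .
\label{2c}
\end{equation}
The pair $(u,v)$ defines the slice $N=L\cap\{t=\mathrm{const}\}$.

Let $M$ be the linearization of $F$, let $g(\xi)$ be its symbol, and put $j(\xi)=(\iota_{\xi^\sharp}\omega)|_L$. Cartan's formula gives
\begin{equation}
 d\,j(d\varphi)=M\varphi\;dx .
\label{M}
\end{equation}
Contracting $\Omega\wedge\omega=0$ with $\xi^\sharp$ and $\zeta^\sharp$, we find $\zeta\wedge j(\xi)=\xi\wedge j(\zeta)$. So this expression is the polarization of $g(\xi)\,dx$. Taking $\zeta=dt$ and writing $\psi=\varphi_t$, we obtain
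\begin{equation}
 j(d\varphi)|_N=\varrho(\varphi,\psi)\,dz,\quad
 \varrho(\varphi,\psi)=\Box\psi-\Psi\varphi,\quad
 \Psi=-\frac12\sum_i\frac{\partial F}{\partial u_{ti}}D_i .
\label{rho}
\end{equation}
Every constant $(n-2)$-form $\sigma$ defines a first-order operator $\Gamma_\sigma$ in the spatial total derivatives $D_i$:
\begin{equation}
 (d\varphi\wedge\sigma)|_N=\Gamma_\sigma\varphi\;dz .
\label{Gamma}
\end{equation}
Since $\sigma$ is closed, $\Gamma_\sigma^T=-\Gamma_\sigma$, where $T$ denotes the formal transpose. We set
\begin{equation}
 Q_\lambda=\Gamma_\tau-2\lambda\Gamma_\kappa+\lambda^2\Gamma_\gamma,\qquad
 \Psi_\lambda=\Psi-\Gamma_\kappa+\lambda\Gamma_\gamma .
\label{Q}
\end{equation}

\section{Hamiltonian representation}
\label{sec-ham}

We first record the formulas by which variations will be computed. Let $Y_a=(\varphi_a,\psi_a)$, $a=1,2,3$, be variations of $(u,v)$ which do not depend on $(u,v)$. Let $\delta_a$ be the derivative along $Y_a$. Pull the constant forms on $V$ back by the map
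\begin{equation}
 (z,\varepsilon)\longmapsto\Big(t,\ z,\ p_0=v+\sum\varepsilon_a\psi_a,\ p_i=u_i+\sum\varepsilon_aD_i\varphi_a\Big),
\label{map}
\end{equation}
and let $\iota_a$ be contraction with $\partial_{\varepsilon_a}$. After all contractions, forms are restricted to $\varepsilon=0$, that is, to $N$. The pullback of $\Omega$ is $\sum d\varepsilon_a\wedge d\varphi_a$, and $\iota_a\omega=\varrho(Y_a)\,dz$. For a constant form $\alpha$, Cartan's formula gives
\begin{equation}
 \delta_a\alpha=d\iota_a\alpha,\qquad
 \delta_a\iota_b\alpha-\delta_b\iota_a\alpha=d\iota_a\iota_b\alpha .
\label{var}
\end{equation}
If $\xi_a$ are 1-forms on $N$, then moving $\iota_a$ through $\exp(\sum d\varepsilon_b\wedge\xi_b)$ replaces it by $\iota_a+\xi_a\wedge{}$. Therefore
\begin{multline}
 \iota_1\iota_2\iota_3\big(e^{\sum d\varepsilon_a\wedge\xi_a}\wedge\alpha\big)
 =\iota_1\iota_2\iota_3\alpha+\xi_1\wedge\xi_2\wedge\xi_3\wedge\alpha\\
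 +\cyc\big(\xi_1\wedge\iota_2\iota_3\alpha+\xi_1\wedge\xi_2\wedge\iota_3\alpha\big),
\label{exp}
\end{multline}
where the sum is over cyclic permutations of $1,2,3$. The sign $\equiv$ will denote equality modulo exact forms on $N$.

The next theorem is the usual Lagrangian structure together with Noether's theorem. For $n=3,4$ the operator $J_0$ was obtained in \cite{source,sy4}. We write $\delta H$ for the column $(\delta_uH,\delta_vH)$ of variational derivatives.

\begin{Theorem}\label{th-J0}
The operator
\begin{equation}
 J_0=K^{-1}=\begin{pmatrix}0&\frac1\Box\\[2pt]-\frac1\Box&\frac1\Box(\Psi-\Psi^T)\frac1\Box\end{pmatrix},\qquad
 K=\begin{pmatrix}\Psi-\Psi^T&-\Box\\ \Box&0\end{pmatrix}
\label{J0}
\end{equation}
is Hamiltonian. Let $\ell$ be a linear function of $z_i$ and $p_\mu$, evaluated at $p_0=v$, $p_i=u_i$, and let $Z_\ell=(\ell,D_t\ell)$. Then $Z_\ell=J_0\,\delta H[\ell]$ with the polynomial density
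\begin{equation}
 H[\ell]=\int_0^1(u,v)\cdot(KZ_\ell)[su,sv]\,ds .
\label{Hl}
\end{equation}
In particular, the system \eqref{2c} has the Hamiltonian density $H_1=H[p_0]$.
\end{Theorem}

{\bf Proof:}
The bilinear form of $K$ is
\begin{equation}
 \int Y_1\cdot KY_2=\int\big(\varrho(Y_1)\varphi_2-\varphi_1\varrho(Y_2)\big).
\label{Kform}
\end{equation}
By \eqref{var} and \eqref{exp}, its exterior derivative has the density
\[
 \cyc\varphi_1\,d\iota_2\iota_3\omega\equiv-\cyc d\varphi_1\wedge\iota_2\iota_3\omega
 =-\iota_1\iota_2\iota_3(\Omega\wedge\omega)=0 .
\]
So $K$ is symplectic and $J_0$ is Hamiltonian.

Choose $\ba\in V$ with $\ba^\flat=d\ell$. Since $L$ is Lagrangian,
\begin{equation}
 \ba-(d\ell|_L)^\sharp\ \text{ is tangent to }L .
\label{tang}
\end{equation}
On solutions $\omega|_L=0$, and hence $\varrho(Z_\ell)\,dz=\iota_\ba\omega|_N$. Thus $KZ_\ell$ is polynomial, and $(Y_a\cdot KZ_\ell)\,dz\equiv\ell\,\iota_a\omega-\varphi_a\iota_\ba\omega$. By \eqref{var}, the exterior derivative of this functional 1-form has, modulo exact forms, the density
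\[
 (\delta_1\ell)\iota_2\omega-(\delta_2\ell)\iota_1\omega-d\ell\wedge\iota_1\iota_2\omega
 +d\varphi_2\wedge\iota_1\iota_\ba\omega-d\varphi_1\wedge\iota_2\iota_\ba\omega .
\]
This equals $-\iota_1\iota_2\iota_\ba(\Omega\wedge\omega)=0$. So the Helmholtz condition holds, and the homotopy formula \cite{olv} gives \eqref{Hl}.
\hfill$\blacksquare$

\section{Comments on integrability}
\label{sec-int}

Here we show that the Pfaffian class covers the known classifications.

\medskip\noindent\textit{Three variables.} Let $\#$ denote the adjugate matrix. In the parameters of \cite{source} the general equation is
\begin{equation}
 F=a_1\det U+\tr(\sA U^\#)+\tr(\sC U)+c_9=0,
\label{F3}
\end{equation}
\[
 \sA=\frac12\begin{pmatrix}2c_3&-c_2&c_1\\-c_2&2a_4&-a_3\\c_1&-a_3&2a_2\end{pmatrix},\qquad
 \sC=\frac12\begin{pmatrix}2a_5&c_4&c_5\\c_4&2c_6&c_7\\c_5&c_7&2c_8\end{pmatrix}.
\]
Its quartic invariant is
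\[
 I_4=(a_1c_9-\tr\sA\sC)^2+4a_1\det\sC+4c_9\det\sA-4\tr(\sA^\#\sC^\#).
\]
We use the following classification \cite{igusa,lrc,fhk}. \textit{Up to a constant factor, a nondegenerate equation \eqref{F3} is $Sp(6,\C)$-equivalent to a linear equation if $I_4=0$, and to $\det U=1$ if $I_4\ne0$.}

All nondegenerate linear equations are equivalent over $\C$ to $2u_{02}-\frac12u_{11}=0$. This equation is Pfaffian, with
\begin{equation}
\begin{gathered}
 \eta=dx^0,\qquad \beta=-\tfrac12dp_1\wedge dx^2-2\,dp_0\wedge dx^1,\\
 (\gamma,\kappa,\tau)=(dx^0,dx^1,dx^2).
\end{gathered}
\label{model}
\end{equation}
The last line follows from $\Omega\wedge\eta\wedge\beta=\Omega^2\wedge dx^1$ and $\eta\wedge\beta^2=\Omega^2\wedge dx^2$.

\medskip\noindent\textit{Four variables.} Doubrov and Ferapontov \cite[Theorem 4]{df} proved that every nondegenerate equation \eqref{F} integrable by hydrodynamic reductions is $Sp(8,\C)$-equivalent to the linear wave equation or to one of five heavenly equations. We number the variables $1,\dots,4$ as they do and omit the wedge signs. The wave equation, in the form $u_{14}-u_{23}=0$, has $\eta=dx^1dx^2$ and $\beta=dx^3dp_1+dx^4dp_2$. The second, modified and first heavenly equations and the Husain equation have $k=0$ and $\frac12\beta^2|_L=\pm F\,dx$, with the following $\beta$:
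\[
\begin{array}{l|l}
 F&\beta\\ \hline
 u_{13}+u_{24}+u_{11}u_{22}-u_{12}^2&dx^1dx^2+dp_2dx^3-dp_1dx^4\\
 u_{13}-u_{12}u_{44}+u_{14}u_{24}&dp_1dx^1+dp_4dx^3+dx^2(dx^3-dx^4)\\
 u_{13}u_{24}-u_{14}u_{23}-1&dx^1dp_1+dx^2dp_2+dx^1dx^2+dx^3dx^4\\
 u_{11}+u_{22}+u_{13}u_{24}-u_{14}u_{23}&dp_1dx^2-dp_2dx^1-dx^3dx^4
\end{array}
\]
The fifth, the general heavenly equation, is the case $n=4$ of \eqref{gen} below. Thus all non-linearizable integrable equations in four variables are Pfaffian with $k=0$.

\medskip\noindent\textit{More variables.} For even $n\ge4$ and distinct constants $s_\mu$, the form $\beta=\sum s_\mu dx^\mu\wedge dp_\mu$ gives the equation \cite{bog,ks}
\begin{equation}
 \Pf\big((s_\mu-s_\nu)u_{\mu\nu}\big)=0 .
\label{gen}
\end{equation}
At a generic point of \eqref{gen}, the kernel of this skew matrix is a generic plane, with a basis $y,y'$. With $s=\mathrm{diag}(s_\mu)$, the symbol is a nonzero multiple of $\xi(sy)\xi(y')-\xi(y)\xi(sy')$ and has rank four. So \eqref{gen} is nondegenerate.

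The TED equations of Konopelchenko and Schief \cite{ks},
\[
 \Pf\big(u_{y^iw^j}-u_{y^jw^i}\big)_{i,j=1}^{2m}=0,
\]
are Pfaffian with $\eta=dw^1\wedge\dots\wedge dw^{2m}$ and $\beta=\sum dy^i\wedge dp_{w^i}$. For $m\ge2$ they are nondegenerate, since \eqref{gen} is a travelling wave reduction of them.

\section{Symmetry condition and Lax pair}
\label{sec-sym}

For a Pfaffian equation we introduce the first-order operators
\begin{equation}
\begin{aligned}
 A_1&=\Gamma_\gamma,& B_1&=\Box D_t-\Psi+\Gamma_\kappa,\\
 A_2&=\Box D_t-\Psi-\Gamma_\kappa,\qquad& B_2&=-\Gamma_\tau .
\end{aligned}
\label{AB}
\end{equation}

\begin{Theorem}\label{th-lax}
We have $\Gamma_\gamma\ne0$, and $Q_\lambda\ne0$ for all $\lambda\in\C$. On solutions of \eqref{F}, the symmetry condition has the skew-factorized form
\begin{equation}
 M=A_1^T\frac1\Box B_2-A_2^T\frac1\Box B_1 ,
\label{skew}
\end{equation}
and the Lax operators $X_i=B_i-\lambda A_i$, $i=1,2$, span an involutive distribution.
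\end{Theorem}

{\bf Proof:}
Fix a point of the equation with $\Box\neq0$ and let $T_L$ be the tangent space of $L$. For a constant form $\alpha$ define $\langle\alpha\rangle$ by $\alpha_n|_{T_L}=\langle\alpha\rangle\,dx$. This functional depends only on the primitive part of $\alpha_n$, so it is $SL_2$-invariant. Also $\langle c(w)\alpha\rangle=0$ for all $w\in T_L\oplus T_L$. Put
\[
 b(w,w')=-\langle c(w)c(w')S\rangle,\qquad w,w'\in V\oplus V .
\]
The form $b$ is skew because $\langle S\rangle=F=0$, and
\begin{equation}
 G+(T_L\oplus T_L)\subset\ker b .
\label{ker}
\end{equation}

We claim that $b$ has rank at most two. The subspace on the left of \eqref{ker} has codimension $r=\dim\big(G\cap(T_L\oplus T_L)\big)$, which proves the claim for $r\le2$. Suppose $r\ge3$. Given $w,w'$, choose a nonzero $w_0$ in this intersection orthogonal to both, and choose $w_1$ with $c(w_0)c(w_1)+c(w_1)c(w_0)=1$. Then
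\[
 -b(w,w')=\langle c(w_0)c(w_1)c(w)c(w')S\rangle+\langle c(w_1)c(w)c(w')c(w_0)S\rangle=0 .
\]
So the claim holds in this case too.

Now take $w=(\zeta^\sharp,\tilde\zeta^\sharp)$ and $w'=(\xi^\sharp,\tilde\xi^\sharp)$, and drop the signs $\sharp$. By \eqref{star}, $\langle\iota_{\zeta}\alpha\rangle=-\langle\zeta\wedge\star\alpha\rangle$. Using \eqref{triple}, \eqref{act} and \eqref{star} we get
\begin{equation}
\begin{gathered}
 b(w,w')\,dx=\tilde\zeta\wedge\Theta_1+\zeta\wedge\Theta_2,\\
 \Theta_1=j(\xi)+\xi\wedge\kappa-\tilde\xi\wedge\gamma,\qquad
 \Theta_2=-j(\tilde\xi)+\tilde\xi\wedge\kappa-\xi\wedge\tau ,
\end{gathered}
\label{Theta}
\end{equation}
with all forms restricted to $L$. Let $A_i(\xi)$ and $B_i(\xi)$ denote the symbols of \eqref{AB}, and put $e_i(w')=B_i(\xi)-A_i(\tilde\xi)$. Then
\[
 b\big((0,dt),w'\big)=e_1(w'),\quad b\big((dt,0),w'\big)=e_2(w'),\quad b\big((0,dt),(dt,0)\big)=\Box .
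\]
The Pl\"ucker relation for a skew form of rank two therefore reads
\begin{equation}
 \Box\,b(w,w')=e_1(w)e_2(w')-e_2(w)e_1(w').
\label{pl}
\end{equation}

For $w=(0,\zeta)$ and $w'=(\xi,0)$ this becomes
\[
 \zeta\wedge\big(j(\xi)+\xi\wedge\kappa\big)=\frac1\Box\big(A_2(\zeta)B_1(\xi)-A_1(\zeta)B_2(\xi)\big)\,dx .
\]
This identity determines the $(n-1)$-form $j(d\varphi)+d\varphi\wedge\kappa$. Taking its exterior derivative and using \eqref{M}, we obtain \eqref{skew}. For $\zeta=\xi$ the same identity gives
\[
 \Box\,g(\xi)=\big(\Box\xi_0-\Psi(\xi)\big)^2-\big(\Gamma_\kappa(\xi)-\lambda\Gamma_\gamma(\xi)\big)^2+\Gamma_\gamma(\xi)Q_\lambda(\xi).
\]
If $\Gamma_\gamma$ or some $Q_\lambda$ were zero, $g$ would have rank at most two, contrary to nondegeneracy.

Finally, for $w=(\zeta,\lambda\zeta)$ and $w'=(\xi,\lambda\xi)$, formula \eqref{pl} gives
\[
 \zeta\wedge\xi\wedge\sigma_\lambda=-\frac1\Box\big(X_1(\zeta)X_2(\xi)-X_2(\zeta)X_1(\xi)\big)\,dx .
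\]
The fields $X_1,X_2$ are independent, because $X_1$ contains $\Box D_t$ and $X_2+\lambda X_1=-Q_\lambda$. So they span the kernel of the closed form $\sigma_\lambda|_L$, which is involutive.
\hfill$\blacksquare$

For the heavenly equations, $\sigma_\lambda|_L$ is the familiar 2-form of Pleba\'nski and Gindikin (see \cite{dm}).

\section{Notation for nonlocal Hamiltonian operators}
\label{sec-not}

We need a precise meaning for the Jacobi identity when inverse operators occur. Operators are treated as fractions, as De Sole and Kac \cite{dsk} do in one space dimension. A related approach uses coverings \cite{kv}.

Let $\cF$ be the field of rational functions of $t,z,u,v$ and the $z$-derivatives of $u,v$. The ring $\cD=\cF[D_1,\dots,D_{n-1}]$ is a Noetherian domain, so it has a skew field of fractions $\cK$. Transposition extends to $\cK$. By a \textit{rational operator} we mean a $2\times2$ matrix over $\cK$.

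Let $\cM_a=\cK\varphi_a\oplus\cK\psi_a$ be the space of linear, possibly nonlocal, expressions in $Y_a$. The space of trilinear functionals is
\[
 \cT=(\cM_1\otimes_\cF\cM_2\otimes_\cF\cM_3)\big/\{\text{total divergences}\},
\]
where $D_i$ acts by the Leibniz rule. The class of an expression is denoted by $\int$. A substitution $Y_a\mapsto PY_a$ with a rational $P$ is a $\cK$-linear map of $\cM_a$, so it is well defined on $\cT$.

No local information is lost in $\cT$. Integration by parts in the first argument identifies $\cT$ with two copies of the localization $\cK\otimes_\cD(\cM_2\otimes_\cF\cM_3)$. A bilinear expression vanishes in this localization only if a nonzero differential operator annihilates it. For a nonzero local expression this is impossible, as its terms of highest order show.

For a matrix differential operator $P$ put $\partial P(Y_1,Y_2;Y_3)=\int Y_1\cdot(\delta_3P)Y_2$. Then
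\begin{equation}
 \partial(PP')(Y_1,Y_2;Y_3)=\partial P(Y_1,P'Y_2;Y_3)+\partial P'(P^TY_1,Y_2;Y_3).
\label{leib}
\end{equation}
For scalar operators this says that $\partial$ is a derivation of $\cD$ with values in a $\cK$-bimodule. Equivalently, $P\mapsto(P,\partial P)$ is a homomorphism into the square-zero extension of $\cK$ by that bimodule. It sends nonzero elements to invertible ones, so it extends uniquely to $\cK$. Working entrywise, we obtain $\partial P\in\cT$ for all rational $P$. Rule \eqref{leib} remains valid and gives the usual formula
\begin{equation}
 \partial(P^{-1})(Y_1,Y_2;Y_3)=-\partial P\big((P^T)^{-1}Y_1,P^{-1}Y_2;Y_3\big).
\label{inv}
\end{equation}

A skew operator $W$ is \textit{closed}, and a skew operator $J$ satisfies the \textit{Jacobi identity}, if respectively
\begin{equation}
 \cyc\partial W(Y_1,Y_2;Y_3)=0,\qquad \cyc\partial J(Y_1,Y_2;JY_3)=0 .
\label{jac}
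\end{equation}
For differential operators these are the standard conditions \cite[Chapter 7]{olv}. If $J=W^{-1}$, then \eqref{inv} gives $\partial J(Y_1,Y_2;JY_3)=\partial W(JY_1,JY_2;JY_3)$. Hence $J$ satisfies the Jacobi identity if and only if $J^{-1}$ is closed.

Let $Y_t=\cL Y$ be the linearization of \eqref{2c}. The time derivative along \eqref{2c} extends to a derivation of $\cK$. We call $R$ a \textit{recursion operator} if $R_t=[\cL,R]$. We call $J$ a \textit{Hamiltonian operator of the system} \eqref{2c} if it is skew, satisfies the Jacobi identity, and is preserved by the flow:
\begin{equation}
 J_t=\cL J+J\cL^T .
\label{pres}
\end{equation}
The operator $J_0$ has these properties by Theorem \ref{th-J0}, because a Hamiltonian flow preserves its local Poisson bracket.

\section{Summary of new multi-Hamiltonian systems}
\label{sec-sum}

This section contains the statements. Their proofs occupy the next two sections.

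\subsection{Multi-Hamiltonian form of Pfaffian systems}

Let \eqref{2c} be the two-component form of a nondegenerate Pfaffian equation \eqref{Pf} in any number of variables. We use the operators \eqref{rho}--\eqref{Q}, and note that $\Psi_0=\Psi-\Gamma_\kappa$.

\begin{Theorem}\label{th-R}
The system has the recursion operator
\begin{equation}
 R=\begin{pmatrix}
 -\Gamma_\gamma^{-1}\Psi_0&\Gamma_\gamma^{-1}\Box\\[3pt]
 -\frac1\Box\big((\Psi+\Gamma_\kappa)\Gamma_\gamma^{-1}\Psi_0+\Gamma_\tau\big)&\ \frac1\Box(\Psi+\Gamma_\kappa)\Gamma_\gamma^{-1}\Box
 \end{pmatrix}.
\label{R}
\end{equation}
For every nonzero rational function $f$ with complex coefficients, $f(R)$ is defined and invertible.
\end{Theorem}

\begin{Theorem}\label{th-J}
For every rational function $f$, the operator $f(R)J_0$ is a Hamiltonian operator of the system. In particular, all these operators are compatible with one another. They include the linearly independent operators $J(\lambda)=(R-\lambda)^{-1}J_0$, $\lambda\in\C$, given by
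\begin{equation}
 J(\lambda)=\begin{pmatrix}
 Q_\lambda^{-1}&Q_\lambda^{-1}\Psi_\lambda^T\frac1\Box\\[3pt]
 \frac1\Box\Psi_\lambda Q_\lambda^{-1}&\ \frac1\Box\big(\Psi_\lambda Q_\lambda^{-1}\Psi_\lambda^T+\Gamma_\gamma\big)\frac1\Box
 \end{pmatrix}.
\label{Jl}
\end{equation}
\end{Theorem}

\begin{Theorem}\label{th-H}
Suppose that $\iota_{\partial_t}\eta=0$. Define the linear function $\ell$ by $d\ell=-\iota_{\partial_t}\beta$, and let $H_0=H[\ell]$ be the polynomial density \eqref{Hl}. Then for every $\lambda\in\C$
\begin{equation}
 \begin{pmatrix}u_t\\v_t\end{pmatrix}=J_0\,\delta H_1=J(\lambda)\,\delta(H_0-\lambda H_1).
\label{multi}
\end{equation}
The hypothesis holds automatically if $k=0$. For any $k$ it holds after a suitable linear change of the independent variables.
\end{Theorem}

In \eqref{multi} the operator $Q_\lambda^{-1}$ is applied only to $Q_\lambda v$, and returns $v$. This is the convention used in \cite{source}.

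By Section \ref{sec-int}, the representation \eqref{multi} holds for every non-linearizable integrable equation \eqref{F} in $3+1$ dimensions, and for \eqref{gen} in every even dimension $n\ge4$, in any linear coordinates with $\Box\ne0$. For the TED equations it holds whenever $\Box\ne0$ and $\partial_t$ is a combination of the $\partial_{y^i}$.

\subsection{Multi-Hamiltonian form of $(2+1)$-dimensional systems}

Let $n=3$. We identify constant 1-forms with linear functions of $x=(t,z_1,z_2)$ and $p=(p_0,p_1,p_2)$. For such a function, evaluated at $p=(v,u_1,u_2)$, we have
\[
 \Gamma_\sigma=D_2[\sigma]D_1-D_1[\sigma]D_2 ,
\]
where $D_i[\sigma]$ is the total derivative of $\sigma$. With equation \eqref{F3} we associate the quadratic form
\begin{multline}
 q=x^T(\sC^\#-c_9\sA)x+p^T(\sA^\#-a_1\sC)p\\
 +(\tr\sA\sC-a_1c_9)\,x^Tp-2x^T\sA\sC\,p .
\label{q}
\end{multline}
Up to normalization this is the quadratic covariant of Lychagin, Rubtsov and Chekalov \cite{lrc}.

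\begin{Theorem}\label{th-expl}
Let \eqref{F3} be nondegenerate, with $\Box\ne0$ and $I_4=0$. Then
\begin{equation}
 q=\gamma\tau-\kappa^2
\label{qf}
\end{equation}
for some independent linear functions $\gamma,\kappa,\tau$, where $\gamma$ does not contain $t$. For any such decomposition, exactly one choice of the sign of $\kappa$ gives
\begin{equation}
 \gamma\wedge(\omega+\Omega\wedge\kappa)=0 .
\label{sign}
\end{equation}
With this choice, Theorems \ref{th-R}--\ref{th-H} hold, and $\ell$ is any solution of $\gamma\wedge d\ell=\iota_{\partial_t}(\omega+\Omega\wedge\kappa)$.

If the coefficients of \eqref{F3} are real, there are also a real operator $J=f(R)J_0$ with nonconstant $f$ and a real polynomial density $H$ such that $J^{-1}(u_t,v_t)^T=\delta H$.
\end{Theorem}

\begin{Theorem}\label{th-iff}
For a nondegenerate equation \eqref{F3} with $\Box\ne0$, the following are equivalent:
\begin{itemize}
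\item[(i)] $I_4=0$;
\item[(ii)] the system \eqref{2c} has Hamiltonian representations, with local densities, for infinitely many linearly independent compatible rational Hamiltonian operators of the system;
\item[(iii)] the system has a rational Hamiltonian operator which is not a constant multiple of $J_0$;
\item[(iv)] the system has a rational recursion operator which is not a constant multiple of the identity.
\end{itemize}
\end{Theorem}

\noindent\textit{The systems of Sheftel and Yaz{\i}c{\i}.} For the three families of \cite{source}, conditions \eqref{qf} and \eqref{sign} are solved by
\[
\begin{array}{c|c|c|c}
 \text{family}&\gamma&2\kappa&\tau\\ \hline
 (a_5c_4c_5)&-p_0&c_5z_1-c_4z_2&a_5p_0+c_4p_1+c_5p_2\\
 (c_4c_6c_7)&p_1&c_4z_2-c_7t&-(c_4p_0+c_6p_1+c_7p_2)\\
 (c_5c_7c_8)&-p_2&c_7t-c_5z_1&c_5p_0+c_7p_1+c_8p_2
\end{array}
\]
In each case $J(0)$ is precisely the operator $J_1$ of \cite{source}, and the recursion operator given there is our $R^{-1}$.

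\medskip\noindent\textit{A cubic system outside these families.} For
\[
 \det U+a^2u_{tt}+bu_{12}+ab=0,\qquad ab\ne0,
\]
we find $\gamma=p_1+az_2$, $\kappa=-ap_0-\frac b2t$, $\tau=-b(p_2+az_1)$ and $\ell=-bz_1$. Thus \eqref{multi} holds with
\begin{gather*}
 \Box=u_{11}u_{22}-u_{12}^2+a^2,\\
 \Psi=(v_1u_{22}-v_2u_{12})D_1-(v_1u_{12}-v_2u_{11})D_2,\\
 \Gamma_\gamma=(u_{12}+a)D_1-u_{11}D_2,\qquad \Gamma_\kappa=a(v_1D_2-v_2D_1),\\
 \Gamma_\tau=b\big((u_{12}+a)D_2-u_{22}D_1\big),\\
 H_1=\tfrac12v^2\Box+\tfrac b2uu_{12}+abu,\qquad H_0=-bz_1v\,\Box .
\end{gather*}

\section{Multi-Hamiltonian form of Pfaffian systems: proofs}
\label{sec-pr}

By Theorem \ref{th-lax}, $\Gamma_\gamma$ and all $Q_\lambda$ are invertible in $\cK$. We introduce
\[
 E_\lambda=\begin{pmatrix}1&0\\-\Psi_\lambda&\Box\end{pmatrix},\qquad
 W=E_0^T\begin{pmatrix}\Gamma_\tau&0\\0&\Gamma_\gamma^{-1}\end{pmatrix}E_0 .
\]
The operator $W$ is skew, and $E_\lambda^{-1}$ is a differential operator.

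\subsection{Recursion operator}

{\bf Proof of Theorem \ref{th-R}:}
Put $Y=(\varphi,\psi)$ and $\tilde Y=(\tf,\tilde\psi)$. The equation $\tilde Y=RY$ is equivalent to
\begin{equation}
 \Gamma_\gamma\tf=\varrho(Y)+\Gamma_\kappa\varphi,\qquad
 \varrho(\tilde Y)=\Gamma_\kappa\tf-\Gamma_\tau\varphi .
\label{rec}
\end{equation}
Let $D_t$ act on $\cK\varphi\oplus\cK\psi$ through $Y_t=\cL Y$, so that $D_t\varphi=\psi$ and $M\varphi=0$. The identity $R_t=[\cL,R]$ means that $D_t\tf=\tilde\psi$ and $M\tf=0$ in this module.

Put $\chi=\tilde\psi-D_t\tf$, $\xi=d\varphi$ and $\tilde\xi=d\tf+\chi\,dt$, where $d$ is the total differential in all $n$ variables. Equations \eqref{rec} say that $e_1=e_2=0$ at $(\xi,\tilde\xi)$. By \eqref{Theta} and \eqref{pl}, the components of $\Theta_1$ and $\Theta_2$ are $\cF$-linear combinations of $e_1$ and $e_2$. Hence $\Theta_1=\Theta_2=0$. Now $d\Theta_1=(M\varphi+\Gamma_\gamma\chi)\,dx$, so $\chi=0$. Then $d\Theta_2=-M\tf\,dx$, so $M\tf=0$. Thus $R$ is a recursion operator.

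Next, by \eqref{rec} and \eqref{Kform},
\begin{align*}
 \int Y_1\cdot WY_2&=\int\big(\varphi_1\Gamma_\tau\varphi_2+(\varrho(Y_1)+\Gamma_\kappa\varphi_1)\tf_2\big)\\
 &=\int\big(\varrho(Y_1)\tf_2-\varphi_1\varrho(\tilde Y_2)\big)=\int Y_1\cdot KRY_2 .
\end{align*}
So $W=KR$.

We now change $S$ as in Theorem \ref{th-sl2}, which does not affect $K$ or $\varrho$. If $(Y,\tilde Y)$ satisfies \eqref{rec}, then $(Y,\tilde Y-\lambda Y)$ satisfies \eqref{rec} for the triple $(\gamma,\kappa-\lambda\gamma,\sigma_\lambda)$. Likewise $(\tilde Y,-Y)$ satisfies \eqref{rec} for the triple $(\tau,-\kappa,\gamma)$. Therefore
\begin{equation}
 e^{-\lambda\Omega}\wedge S\ \text{ gives }\ R-\lambda,\qquad \star S\ \text{ gives }\ -R^{-1}.
\label{mob}
\end{equation}
In particular,
\begin{equation}
 K(R-\lambda)=E_\lambda^T\begin{pmatrix}Q_\lambda&0\\0&\Gamma_\gamma^{-1}\end{pmatrix}E_\lambda .
\label{Wl}
\end{equation}
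So $R-\lambda$ is invertible for all $\lambda\in\C$. The same is then true of every nonzero polynomial in $R$, which proves the last assertion.
\hfill$\blacksquare$

\subsection{Jacobi identity and compatibility}

The main step is the following lemma.

\begin{Lemma}\label{lem}
For every pure form $S$ which defines the equation, the operator $W$ is closed.
\end{Lemma}

{\bf Proof:}
We use the notation of Section \ref{sec-ham}. Put $\rho_a=\varrho(Y_a)+\Gamma_\kappa\varphi_a$ and $\tf_a=\Gamma_\gamma^{-1}\rho_a$. Since $\Omega|_N=0$, the decomposition \eqref{triple} gives $S_{n-2}|_N=\gamma|_N$ and
\begin{equation}
 \iota_aS_n=\rho_a\,dz=d\tf_a\wedge S_{n-2}.
\label{hyp}
\end{equation}
By \eqref{leib}, \eqref{inv} and the skew symmetry of $\Gamma_\gamma$,
\[
 \partial W(Y_1,Y_2;Y_3)=\int\Big(\varphi_1(\delta_3\Gamma_\tau)\varphi_2+\tf_1(\delta_3\Gamma_\gamma)\tf_2
 +\tf_2\,\delta_3\rho_1-\tf_1\,\delta_3\rho_2\Big).
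\]
Formulas \eqref{var} give
\begin{align*}
 \varphi_1(\delta_3\Gamma_\tau)\varphi_2\,dz&=\varphi_1d\varphi_2\wedge d\iota_3\tau\equiv d\varphi_1\wedge d\varphi_2\wedge\iota_3\tau,\\
 \tf_1(\delta_3\Gamma_\gamma)\tf_2\,dz&=\tf_1d\tf_2\wedge d\iota_3S_{n-2}\equiv d\tf_1\wedge d\tf_2\wedge\iota_3S_{n-2},\\
 \tf_1(\delta_2\rho_3-\delta_3\rho_2)\,dz&=\tf_1\,d\iota_2\iota_3S_n\equiv-d\tf_1\wedge\iota_2\iota_3S_n .
\end{align*}

Apply \eqref{exp} with $\xi_a=d\varphi_a$ to the last line of \eqref{triple}. The terms divisible by $\Omega^3$ contribute $d\varphi_1\wedge d\varphi_2\wedge d\varphi_3$ times a closed form, and this is exact. Hence
\[
 \iota_1\iota_2\iota_3S_{n+2}\equiv\cyc d\varphi_1\wedge d\varphi_2\wedge\iota_3\tau .
\]
So the density of $\cyc\partial W$ is, modulo exact forms,
\[
 \iota_1\iota_2\iota_3S_{n+2}+\cyc\big(-d\tf_1\wedge\iota_2\iota_3S_n+d\tf_1\wedge d\tf_2\wedge\iota_3S_{n-2}\big).
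\]
Subtract the exact form $d\tf_1\wedge d\tf_2\wedge d\tf_3\wedge S_{n-4}$ and use \eqref{exp} with $\xi_a=-d\tf_a$. The density becomes
\begin{equation}
 \frac1{(m+1)!}\,\iota_1\iota_2\iota_3\big(\eta\wedge\hat\beta^{\,m+1}\big),\qquad
 \hat\beta=\beta-\sum_ad\varepsilon_a\wedge d\tf_a .
\label{top}
\end{equation}

It remains to show that \eqref{top} is zero. This is linear algebra in the $(n+2)$-dimensional space spanned by the $\partial_{z_i}$ and $\partial_{\varepsilon_a}$. As the field of scalars we take the fraction field of the symmetric algebra of $\cM_1\oplus\cM_2\oplus\cM_3$ over $\cF$.

Let $T_N$ be the span of the $\partial_{z_i}$. Since $\Gamma_\gamma\ne0$, we have $m\ge1$ and $\eta\wedge\hat\beta^{\,m-1}\ne0$ on $T_N$. In particular the $\eta_j$ are independent on $T_N$. Let $\Pi$ be their common kernel in the whole space, and put
\[
 \Pi_0=\Pi\cap T_N,\qquad \Pi_a=\Pi\cap\mathrm{span}(T_N,\partial_{\varepsilon_a}).
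\]
Then $\dim\Pi_0=2m-1$, $\dim\Pi_a=2m$, and $\Pi=\Pi_1+\Pi_2+\Pi_3$ has dimension $2m+2$.

On $\Pi_0$ we have $\hat\beta^{\,m-1}\ne0$, so the kernel of $\hat\beta|_{\Pi_0}$ is spanned by one vector $\nu$. Equation \eqref{hyp} says that $\iota_a(\eta\wedge\hat\beta^{\,m})$ vanishes on $T_N$, that is, $\hat\beta^{\,m}=0$ on $\Pi_a$. Contracting with $\nu$ gives $\iota_\nu\hat\beta\wedge\hat\beta^{\,m-1}=0$ on $\Pi_a$. The 1-form $\iota_\nu\hat\beta$ vanishes on the hyperplane $\Pi_0\subset\Pi_a$, while $\hat\beta^{\,m-1}$ does not. Hence $\iota_\nu\hat\beta=0$ on each $\Pi_a$, and therefore on $\Pi$. So $\hat\beta$ is degenerate on $\Pi$, and $\eta\wedge\hat\beta^{\,m+1}=0$.
\hfill$\blacksquare$

\medskip
{\bf Proof of Theorem \ref{th-J}:}
Inverting \eqref{Wl} gives \eqref{Jl}. The $J(\lambda)$ are linearly independent because $f\mapsto f(R)$ is injective.

Since $K$ and $KR$ are skew, we have $R^TK=KR$, and so $f(R)J_0$ is skew. Recursion operators are closed under linear combinations, products and inverses. Hence $f(R)J_0$ satisfies \eqref{pres}.

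For the Jacobi identity, apply Lemma \ref{lem} to the pure form $\star(e^{-\lambda\Omega}\wedge S)$. By \eqref{mob}, the operator $K(R-\lambda)^{-1}$ is closed for every $\lambda\in\C$.

Write $f=f_1/f_2$ with polynomials of degree at most $s$, and keep $f_2$ fixed. Suppose first that $f_1$ has $s$ distinct roots $\lambda_i$. Partial fractions give constants $b_i$ with
\[
 \big(f(R)J_0\big)^{-1}=b_0K+\sum_{i=1}^sb_iK(R-\lambda_i)^{-1}.
\]
This operator is closed, because closedness is a linear condition. So $f(R)J_0$ satisfies the Jacobi identity. The Jacobi expression in \eqref{jac} is a quadratic form in the coefficients of $f_1$, with values in $\cT$. It vanishes on a nonempty Zariski open set, and hence for all $f_1$.
\hfill$\blacksquare$

\subsection{Hamiltonian densities}

{\bf Proof of Theorem \ref{th-H}:}
The function $\ell$ does not contain $t$, since $\beta(\partial_t,\partial_t)=0$. So Theorem \ref{th-J0} applies to it. Let $Z=Z_{p_0}$ be the right-hand side of \eqref{2c}.

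Put $\ba=-\partial_t$, so that $\ba^\flat=dp_0$, and define $\bb$ by $\bb^\flat=d\ell=\iota_\ba\beta$. The hypothesis $\iota_\ba\eta=0$ gives $c(\ba,\bb)S=0$. By \eqref{tang} and \eqref{ker}, the pair $(dp_0|_L,d\ell|_L)$ lies in $\ker b$. Thus $e_1$ and $e_2$ vanish on it:
\[
 \Gamma_\gamma\ell=\varrho(Z)+\Gamma_\kappa v,\qquad \varrho(Z_\ell)=\Gamma_\kappa\ell-\Gamma_\tau v .
\]
With $h=\ell-\lambda v$, these two relations imply
\[
 \varrho(Z)+(\Gamma_\kappa-\lambda\Gamma_\gamma)v=\Gamma_\gamma h,\qquad
 \varrho(Z_\ell-\lambda Z)=(\Gamma_\kappa-\lambda\Gamma_\gamma)h-Q_\lambda v .
\]
The first of these says that $E_\lambda Z=(v,\Gamma_\gamma h)^T$. The second, together with \eqref{Kform}, gives
\[
 \int Y\cdot K(Z_\ell-\lambda Z)=\int\Big(\varphi\,Q_\lambda v+\big(\varrho(Y)+(\Gamma_\kappa-\lambda\Gamma_\gamma)\varphi\big)h\Big).
\]
By Theorem \ref{th-J0}, $K(Z_\ell-\lambda Z)=\delta(H_0-\lambda H_1)$. We have thus obtained two purely local identities:
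\begin{equation}
 \delta(H_0-\lambda H_1)=E_\lambda^T\begin{pmatrix}Q_\lambda v\\h\end{pmatrix},\qquad
 Z=E_\lambda^{-1}\begin{pmatrix}v\\\Gamma_\gamma h\end{pmatrix}.
\label{loc}
\end{equation}
Since $J(\lambda)=E_\lambda^{-1}\,\mathrm{diag}(Q_\lambda^{-1},\Gamma_\gamma)\,(E_\lambda^T)^{-1}$, they prove \eqref{multi}.

Finally, $k<n$, so some nonzero combination $\ba_0$ of the $\partial_{x^\mu}$ is annihilated by all $\eta_j$. Choose a linear function $t$ of the $x^\mu$ with $dt(\ba_0)=1$ and with $g(dt)$ not identically zero. Complete it to a coordinate system by linear functions $z_i$ vanishing on $\ba_0$. In these coordinates $\Box=g(dt)\ne0$ and $\partial_t=\ba_0$.
\hfill$\blacksquare$

\section{Multi-Hamiltonian form of $(2+1)$-dimensional systems: proofs}
\label{sec-pr3}

\subsection{The case $I_4=0$}

We first show that \eqref{q} has the invariant description
\begin{equation}
 q(\ba)\,\Omega^3=-3\,\ba^\flat\wedge\iota_\ba\omega\wedge\omega .
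\label{qinv}
\end{equation}
Take \eqref{qinv} as the definition of $q$. For $\ba=\partial_t$ its right-hand side is $3\,dp_0\wedge dt\wedge\alpha^2$, where $dt\wedge\alpha$ is the part of $\omega$ which contains $dt$ but not $dp_0$. Omitting wedge signs,
\[
 \alpha=c_3dp_1dp_2+c_6dp_1dz_2+c_8dz_1dp_2+\tfrac{c_7}2(dz_1dp_1-dz_2dp_2)+c_9dz_1dz_2 .
\]
Hence $q(\partial_t)=c_6c_8-c_7^2/4-c_3c_9$. Covariance under $SL_3$ then gives $q(x,0)=x^T(\sC^\#-c_9\sA)x$. The Legendre transformation $U\mapsto-U^{-1}$ gives $q(0,p)=p^T(\sA^\#-a_1\sC)p$.

For the mixed terms, replace $F(U)$ by $F(U+\sB)$ with a symmetric matrix $\sB$. This replaces $q(x,0)$ by $q(x,\sB x)$. To first order in $\sB$, the increments of $\sA$, $\sC$ and $c_9$ are $a_1\sB$, $\sA\times\sB$ and $\tr\sC\sB$, where $\sA\times\sB=(\sA+\sB)^\#-\sA^\#-\sB^\#$. We use the $3\times3$ identity
\[
 \sC\times(\sA\times\sB)=(\tr\sA\sC)\sB+(\tr\sB\sC)\sA-\sA\sC\sB-\sB\sC\sA .
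\]
It shows that the increment of $\sC^\#-c_9\sA$ is $(\tr\sA\sC-a_1c_9)\sB-\sA\sC\sB-\sB\sC\sA$. With $p=\sB x$ this gives the mixed terms of \eqref{q}.

\medskip
{\bf Proof of Theorem \ref{th-expl}:}
By the classification and \eqref{model}, the equation is defined by a pure form
\[
 S=\gamma\wedge e^\beta=\gamma+(\omega+\Omega\wedge\kappa)+\tfrac12\Omega^2\wedge\tau
\]
with independent $\gamma,\kappa,\tau$. From $S_3=\gamma\wedge\beta$ we get
\[
 \iota_\ba S_3\wedge S_3=\gamma(\ba)\,\gamma\wedge\beta^2=\gamma(\ba)\,\Omega^2\wedge\tau .
\]
On the other hand, $\Omega\wedge\omega=0$ and $\Omega\wedge\iota_\ba\omega=-\ba^\flat\wedge\omega$ imply
\[
 \ba^\flat\wedge\iota_\ba S_3\wedge S_3=\ba^\flat\wedge\iota_\ba\omega\wedge\omega+\kappa(\ba)\,\ba^\flat\wedge\kappa\wedge\Omega^2 .
\]
Every 1-form $\sigma$ satisfies $3\,\ba^\flat\wedge\sigma\wedge\Omega^2=-\sigma(\ba)\Omega^3$. Comparing the two formulas, we obtain \eqref{qf}.

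By \eqref{act}, $SL_2(\C)$ acts on triples as the group $SO_3(\C)$ of the form $\gamma\tau-\kappa^2$. Any two decompositions \eqref{qf} differ by an element of $O_3(\C)$. So, after a change of the sign of $\kappa$ if necessary, every decomposition comes from a pure form in the orbit of $S$. It then satisfies \eqref{sign}. Both signs cannot satisfy \eqref{sign}, because $\Omega\wedge\gamma\wedge\kappa\ne0$.

The orbit contains triples with first entry $\gamma$, and triples with first entry $\sigma_\lambda$ for any $\lambda$. Either $\gamma(\partial_t)=0$, or the quadratic polynomial $\sigma_\lambda(\partial_t)$ has a root. So we can arrange $\gamma(\partial_t)=0$, which is the hypothesis of Theorem \ref{th-H}. Then $\iota_{\partial_t}S_3=\gamma\wedge d\ell$. This determines $\ell$ up to a multiple of $\gamma$, and any such multiple is obtained by adding a multiple of $dt\wedge\gamma$ to $\beta$.

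Now let the coefficients be real. The complex conjugate triple also satisfies \eqref{qf} and \eqref{sign}, so it belongs to the same orbit. By \eqref{mob}, $\bar R=\mu(R)$ for a M\"obius function $\mu$. For at least one $c\in\{1,i\}$ the function $r\mapsto cr+\bar c\mu(r)$ is not constant. Let $f$ be its reciprocal. Then $J=f(R)J_0$ has the real inverse $cW+\bar c\bar W$. By \eqref{loc} with $\lambda=0$ we have $WZ=\delta H_0$, where $\Gamma_\gamma^{-1}$ is applied to $\Gamma_\gamma\ell$. Adding the conjugate relation gives $J^{-1}Z=\delta(cH_0+\bar c\bar H_0)$.
\hfill$\blacksquare$

\subsection{The case $I_4\ne0$}

We use the classical idea that the principal symbol of a symmetry operator is constant along bicharacteristics (compare \cite{east}).

\begin{Lemma}\label{lem2}
Let $I_4\ne0$. Let $r$ be a rational function of a finite jet of a solution and of a covector $\xi$ with $g(\xi)=0$. If $r$ is constant along bicharacteristics, then $r$ is a constant.
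\end{Lemma}

{\bf Proof:}
The group $Sp(6,\C)$ acts by contact transformations, which are birational on jets. They preserve the characteristic cone in $T^*L$ and hence its bicharacteristics. So we may assume that the equation is $\det U=1$. Then $g(\xi)=\xi\cdot y$ with $y=U^{-1}\xi$, and the hypothesis is
\begin{equation}
 y^\mu D_\mu r+\tfrac12u_{\mu\nu\rho}\,y^\nu y^\rho\,\frac{\partial r}{\partial\xi_\mu}=0
\label{bich}
\end{equation}
on the cone, with summation over repeated indices.

Let $r$ depend on derivatives of order at most $s$, where $s\ge2$. On the prolonged equation, the derivatives of each order higher than two may be varied by an arbitrary $g$-traceless symmetric tensor. Such tensors are spanned by the powers of null covectors $\zeta$. Vary the derivatives of order $s+1$ in \eqref{bich} by $\zeta^{s+1}$.

If $s\ge3$, we find that $y\cdot\zeta$ times the derivative of $r$ in the direction $\zeta^s$ is zero. The null cone is irreducible and is not contained in a plane, so the factor $y\cdot\zeta$ may be cancelled. Hence $r$ does not depend on the derivatives of order $s$. By descent we may take $s=2$.

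For $s=2$ the second term of \eqref{bich} also contributes. The same argument shows that $r$ is annihilated by the variations $\delta U=\zeta\zeta^T$, $\delta\xi=\frac12(y\cdot\zeta)\zeta$. By linearity it is annihilated by all variations
\begin{equation}
 \delta U=\Sigma,\qquad\delta\xi=\tfrac12\Sigma U^{-1}\xi,\qquad \Sigma=\Sigma^T,\quad\tr(U^{-1}\Sigma)=0 .
\label{conn}
\end{equation}
Write $U=\Lambda\Lambda^T$ and $\xi=\Lambda\xi^0$, where $\Lambda\in SL_3(\C)$ and $\xi^0\ne0$ is a fixed vector with $\xi^0\cdot\xi^0=0$. All pairs $(U,\xi)$ with $\xi\ne0$ arise in this way, because $SO_3(\C)$ is transitive on nonzero null vectors. The left-invariant fields $\delta\Lambda=\frac12\Lambda\Sigma_0$, with $\Sigma_0$ symmetric and traceless, project to the variations \eqref{conn}. These matrices generate the Lie algebra $\mathfrak{sl}_3$. So $r$ does not depend on $\Lambda$, and $r=r(x,u,p)$.

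Now \eqref{bich} gives $r_{x^\mu}+p_\mu r_u+u_{\mu\nu}r_{p_\nu}=0$ whenever $\det U=1$. Varying $U$ gives $r_{p_\nu}=0$, and then $r_u=r_{x^\mu}=0$.
\hfill$\blacksquare$

\medskip
{\bf Proof of Theorem \ref{th-iff}:}
Theorem \ref{th-expl} shows that (i) implies (ii), and (ii) clearly implies (iii). If $J$ satisfies \eqref{pres}, then $JK$ is a recursion operator. So (iii) implies (iv).

It remains to show that (iv) fails when $I_4\ne0$. Let $R$ be any rational recursion operator and put $P=R_{11}+R_{12}D_t\in\cK[D_t]$. The second row of $R$ is the time derivative of the first, so it is enough to prove that $P$ is a constant. Since $M(P\varphi)=0$ modulo $M\varphi=0$, we have $MP=P'M$ for some $P'\in\cK[D_t]$.

Order and principal symbol extend multiplicatively from $\cD$ to $\cK$. They extend further to $\cK[D_t]$, with $D_t$ of order one. The rule that the leading symbol of a commutator is the Poisson bracket of the symbols also extends, because $[A^{-1},B]=-A^{-1}[A,B]A^{-1}$.

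Suppose that $P\ne0$ and let $r$ be its principal symbol. The relation $[M,P]=(P'-P)M$ shows that $\{g,r\}=0$ on the cone $g=0$. By Lemma \ref{lem2}, $r$ equals a constant $r_0$ on this cone. Now $r$ has degree at most one in $\xi_0$ over the field $\cF(\xi_1,\xi_2)$. The polynomial $g$ has degree two in $\xi_0$ and is irreducible over this field, since it has rank three. Hence $r=r_0$ identically.

We have shown that the operator $P$ of any nonzero recursion operator has order zero and a constant principal symbol. But $R-r_0$ is again a recursion operator, and $P-r_0$ has negative order unless it vanishes. So $P=r_0$.
\hfill$\blacksquare$

\section*{Conclusion}

A single constant pure form determines the Lax pair, the recursion operator and an infinite-dimensional space of compatible Hamiltonian operators for any nondegenerate Pfaffian Monge--Amp\`ere equation. The Jacobi identity reduces to the degeneracy of one 2-form, and compatibility follows from the action of $SL_2$. This yields multi-Hamiltonian representations with local densities for all non-linearizable integrable symplectic Monge--Amp\`ere equations in $3+1$ dimensions, and for Pfaffian equations in arbitrarily many variables.

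In $2+1$ dimensions the existence problem is settled for all nondegenerate members of the 14-parameter Lagrangian family. If $I_4=0$, the system has the one-parameter family of representations \eqref{multi}, obtained by decomposing the quadratic form \eqref{q}. If $I_4\ne0$, its only rational Hamiltonian operators are the multiples of $J_0$.

We have not discussed boundary conditions under which the inverse operators act on function spaces. We also do not claim that the operators $f(R)J_0$ exhaust the rational Hamiltonian operators of a Pfaffian system.

\end{document}
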